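# Cohomological invariants of admissible double covers: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Di Lorenzo and Pirisi on the cohomological invariants of the stack of admissible double covers. It uses only residues on affine spaces and explicit equations. One clause of their theorem, surjectivity in even genus, is false over $\mathbb R$. We determine exactly when it holds.

## 1. Introduction

Let $k$ be a field of characteristic $\neq2$ and let $g\ge2$. Put $m=g+1$ and $n=2m$. Let $\widetilde{\mathcal H}_g$ be the stack of admissible double covers of genus $g$, and $\mathcal H_g$ its open substack of smooth hyperelliptic curves. For a cycle module $M$ over $k$, write $M(k)_2$ for the 2-torsion of $M(k)$. Let $\rho=\{-1\}$ in Milnor K-theory.

### Previous results

The main theorem of Di Lorenzo and Pirisi [DP, Theorems 4.7 and 4.10] concerns $\ell$-torsion cycle modules, with $\ell$ invertible in $k$. It says that the invariants of $\widetilde{\mathcal H}_g$ are constant when $\ell$ is odd. When $\ell$ is a power of 2, it gives the exact sequence (1) below, and asserts that the last map is split surjective for even $g$.

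Theirs is the only proof I know of. It uses:

- the computation of the invariants of $\mathcal H_g$ by equivariant Chow groups with coefficients [P2, P3, D, DP1, DP2];
- a formula for root stacks, and Scavia's comparison of $\widetilde{\mathcal H}_g$ with the stable compactification $\overline{\mathcal H}_g$;
- a description of an open part of $\overline{\mathcal H}_g$ by twisted conics;
- the Picard group of $\overline{\mathcal H}_g$ and the Cornalba–Harris relation.

### What is new

We prove the following without any of these ingredients, and with no torsion hypothesis on $M$.

**Theorem.** *Let $M$ be any cycle module over $k$.*

**(A)** *The branch divisor induces an exact sequence*
$$0\to \operatorname{Inv}(BS_{2g+2},M)\to \operatorname{Inv}(\widetilde{\mathcal H}_g,M)\xrightarrow{\ \delta\ } M(k)_2, \tag{1}$$
*where $\delta$ lowers degree by $g+2$. The first map has a retraction, so $\delta$ splits over its image.*

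**(B)** *If $M(k)_2=0$, in particular if an odd integer kills $M$, then $\operatorname{Inv}(\widetilde{\mathcal H}_g,M)=M(k)$.*

**(C)** *If $g$ is even, the image of $\delta$ is $\{c\in M(k)_2:\rho^g c=0\}$.*

So for even $g$, the map $\delta$ is split surjective exactly when $\rho^g$ kills $M(k)_2$. This holds if $-1$ is a square in $k$. It also holds in positive characteristic, since $K_2(\mathbb F_p)=0$.

For $k=\mathbb R$ and $M=K^{\mathrm M}/2$, however, $M(k)=\mathbb F_2[\rho]$, and the first map in (1) is an isomorphism. **The unconditional surjectivity asserted in [DP] is therefore false.** Part (C) is its correct form, and Section 6 locates the error. Every other clause of their theorem is proved here as stated. Like [DP], we do not determine the image of $\delta$ for odd $g$.

The idea is to fix the étale algebra $E$ of branch points and move their positions, which range over the affine space underlying $E$. When two points collide, the cover has an evident admissible limit. An invariant is therefore unramified on this affine space, and so does not depend on the positions. This reduces the problem to étale algebras.

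The method adapts Serre's proof of his splitting principle [GMS, §24]. The use of the branch algebra and the class $\{t\}w_{g+1}$ come from [DP1]. Describing odd genus curves by plane conics and ternary forms is an idea of Di Lorenzo [D].

## 2. Standard facts

All fields are finitely generated over $k$. A DVR means the local ring of a codimension one point of a normal $k$-variety. For a DVR $R$ we write $K,\kappa,v,\pi$ for its fraction field, residue field, valuation and a uniformizer.

A class $\gamma\in M(K)$ is *unramified* if its residue $\partial\gamma\in M(\kappa)$ vanishes. Its *specialization* is then $\bar\gamma=\partial(\{\pi\}\gamma)$.

An *invariant* $\alpha$ of a stack $\mathcal X$ assigns a class $\alpha(x)\in M(K)$ to each isomorphism class $x\in\mathcal X(K)$, compatibly with field extensions. It must be *continuous*: for $x\in\mathcal X(R)$, the class $\alpha(x_K)$ is unramified and specializes to $\alpha(x_\kappa)$.

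We use three foundational facts. They also apply over any finitely generated extension of $k$.

**(F1) Residues** [R, §1]. If $\gamma$ is unramified, then $\partial(\{t\}\gamma)=v(t)\bar\gamma$. If $u$ is a unit, then $\partial(\{u\}\gamma)=-\{\bar u\}\partial\gamma$. For an extension of DVRs with ramification index $e$, we have $\partial(\gamma_{K'})=e(\partial\gamma)_{\kappa'}$.

In particular, an étale extension of $R$ with the same residue field does not change residues. So *we may use Hensel's lemma when computing a residue*.

**(F2) Homotopy invariance** [R, Proposition 2.2]. The map $M(K)\to M(K(x))$ is injective. Its image consists of the classes unramified on $\mathbb A^1_K$.

Identities can thus be checked after adjoining a variable, and we assume that fields are infinite when convenient.

**(F3) Purity** [P1, §§3–4; DP2, §1.2]. Taking the generic value identifies the invariants of a smooth connected scheme with the classes unramified in codimension one. Invariants form a sheaf for smooth-Nisnevich covers, that is, smooth representable maps along which every field-valued point lifts.

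Consequently, restriction from a smooth stack to a dense open substack is injective. An invariant of the open substack extends if and only if it is unramified in codimension one on a smooth-Nisnevich atlas. (The gluing condition holds because it holds on a dense open set.)

Write $\{t_I\}=\prod_{i\in I}\{t_i\}$. Our main tool is the following consequence.

**Constancy principle.** *Let $\gamma$ be an invariant of a dense open $U\subset\mathbb G_m^r\times\mathbb A^N$ over $K$. Suppose its generic value is unramified at every codimension one point outside $U$. Then, at all points of $U$,*
$$\gamma=\sum_{I\subset\{1,\dots,r\}}\{t_I\}\,c_I$$
*for unique $c_I\in M(K)$, where the $t_i$ are the coordinates on $\mathbb G_m^r$. If $r=0$, then $\gamma$ is constant.*

For $\mathbb A^1$ this is (F2). For $\mathbb G_m$, first subtract $\{t\}\partial_{t=0}\gamma$. Induction on the number of variables gives the formula at the generic point, and (F3) gives it everywhere.

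### Admissible covers

Recall from [HM, §4] and [ACV] that an admissible double cover is a finite map $C\to P$ of families of nodal curves, of genera $g$ and $0$, with these properties:

- Away from the nodes of $P$, it is a double cover branched along a divisor $B$ that is finite étale of degree $n$ over the base. The pair $(P,B)$ is stable.
- Over a node, it is either étale or, étale locally, the map $\{\xi\eta=s\}\to\{xz=s^2\}$ given by $x=\xi^2$, $z=\eta^2$.

The stack $\widetilde{\mathcal H}_g$ is smooth and $\mathcal H_g$ is dense in it. The *branch algebra* $E=\mathcal O_B$ defines the map to $BS_n$, the stack of étale algebras of degree $n$.

Suppose $(P,B)$ is as above and $B$ is the zero scheme of a section $F$ of $\mathcal L^{\otimes2}$, for a line bundle $\mathcal L$. Then $y^2=F$ is admissible. Every smooth cover has this form, with $\deg\mathcal L=m$.

If $g$ is even, then $\mathcal L\otimes\omega_P^{g/2}$ has degree one. So every smooth cover of even genus over a field or a DVR has $P\cong\mathbb P^1$.

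## 3. Étale algebras

Lemma 1 is due to Serre [GMS, §§24–25]; see [GH, DP2] for cycle modules. We include a proof.

Write $K[\sqrt t]=K[x]/(x^2-t)$. Call an algebra *multiquadratic* if it is a product of such algebras and at most one copy of $K$.

For $E$ étale of degree $n$, let $w_j(E)\in K^{\mathrm M}_j(K)/2$ be the $j$-th Stiefel–Whitney class of the form $2\operatorname{Tr}_{E/K}(x^2)$ [Mi, §3]. It is the $j$-th elementary symmetric function of the symbols of the entries in any diagonalization. A nondegenerate form over a DVR diagonalizes with unit entries, so $w_j$ is an invariant. So is $w_jc$ for $c\in M(k)_2$.

The form attached to $K[\sqrt t]$ is $\langle1,t\rangle$. Hence
$$w_j\Big(\prod_{i=1}^mK[\sqrt{t_i}]\Big)=\sum_{|I|=j}\{t_I\}. \tag{2}$$
Put $w=w_m$.

**Lemma 1.**

(a) *An invariant of étale algebras of any degree $r$ that vanishes on multiquadratic algebras is zero.*

(b) *Every invariant of $BS_n$ is uniquely $c_0+\sum_{j=1}^m w_jc_j$, with $c_0\in M(k)$ and $c_j\in M(k)_2$ for $j\geq1$.*

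(c) *If an invariant of $BS_n$ vanishes on all algebras $K\times E'$, it equals $wc$ for some $c\in M(k)_2$.*

(d) *If $E_1$ and $E_2$ have odd degrees with sum $n$, then $w(E_1\times E_2)=0$.*

*Proof.* (a) We induct on $r$, over all base fields. The cases $r\le2$ are trivial. Let $\alpha$ be the invariant. For a quadratic algebra $Q$, the induction hypothesis applies to $E'\mapsto\alpha(Q\times E')$. So $\alpha$ vanishes on algebras with a quadratic factor.

Consider $\chi\mapsto\alpha(K[x]/\chi)$ on the separable locus in the space $\mathbb A^r$ of monic polynomials. At the generic point of the discriminant divisor, $\chi$ reduces to $(x-x_0)^2h$ with $h(x_0)\neq0$. Hensel's lemma gives a quadratic factor of $\chi$, so the residue vanishes. By the constancy principle, $\alpha(K[x]/\chi)$ is constant. Over an infinite field every étale algebra has this form, including $K^r$. Hence $\alpha=0$.

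(b) By the constancy principle, $\alpha(\prod K[\sqrt{t_i}])=\sum_I\{t_I\}c_I$ for unique $c_I\in M(k)$. Replacing $t_i$ by $t_i^{-1}$ does not change the algebra, so $2c_I=0$ for $I\ne\emptyset$. Permuting the $t_i$ shows that $c_I$ depends only on $|I|$. Now apply (2) and (a).

(c) Setting $t_m=1$ in the same formula gives $c_j=0$ for $j<m$.

(d) Applying (a) to each factor in turn, we may assume that both are multiquadratic. The product then has the factor $K\times K=K[\sqrt1]$, and (2) gives zero. ∎

## 4. The exact sequence

Over an infinite field, a smooth cover with $P\cong\mathbb P^1$ has an equation $y^2=t\chi(x)$, with $t\in K^*$ and $\chi$ monic and separable of degree $n$. Its branch algebra is $E=K[x]/\chi$.

**Proposition 2.** *For each $\alpha\in\operatorname{Inv}(\widetilde{\mathcal H}_g,M)$ there are unique $a\in\operatorname{Inv}(BS_n,M)$ and $c\in M(k)_2$ such that, for all $t$ and $\chi$,*
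$$\alpha\big(y^2=t\chi(x)\big)=a(E)+\{t\}\,w(E)\,c. \tag{3}$$

*Proof. Step 1: move the branch points.* Fix an étale algebra $E/K$ of degree $n$, and view it as an affine space $\mathbb A^n_K$. Let $\chi_\theta$ be the characteristic polynomial of $\theta\in E$. The covers $y^2=t\chi_\theta(x)$ form a smooth family over the open subset of $\mathbb G_m\times\mathbb A^n$ where $\chi_\theta$ is separable.

Let $R$ be the local ring of a codimension one point outside this subset. Over a separable closure of $K$, the discriminant of $\chi_\theta$ is $\prod_{i<j}(\theta_i-\theta_j)^2$. So it has valuation 2, and exactly two roots coincide modulo $\pi$. After Hensel's lemma and a translation of $x$,
$$t\chi_\theta=(x^2-\pi^2u)\,h(x).$$
Here $u$ and $h(0)$ are units, and $h$ is separable of degree $2g$ modulo $\pi$.

Let $P\subset\mathbb P^1_R\times\mathbb P^1_R$ be the curve $xz=\pi$. With $y'=y/x$, our cover becomes
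$$y'^2=(1-uz^2)\,h(x).$$
The right side is a section of $\mathcal O(g,1)^{\otimes2}$. On the closed fibre it has $2g$ simple zeros on one component and two on the other, none at the node. This is an admissible cover over $R$, so the value of $\alpha$ is unramified.

The constancy principle now gives unique $a(E),b(E)\in M(K)$ with
$$\alpha\big(y^2=t\chi_\theta(x)\big)=a(E)+\{t\}b(E). \tag{4}$$

By uniqueness, $a$ and $b$ commute with isomorphisms and field extensions. They are also continuous. Indeed, let $E$ be étale over a DVR $R$. Our family is then smooth over the local ring of $(\mathbb G_m\times\mathbb A^n)_R$ at the generic point of the closed fibre. Continuity of $\alpha$ there gives
$$\partial a(E_K)-\{t\}\partial b(E_K)=0,\qquad \overline{a(E_K)+\{t\}b(E_K)}=a(E_\kappa)+\{t\}b(E_\kappa).$$
Comparing coefficients shows that $a$ and $b$ are invariants of $BS_n$.

*Step 2: send a rational branch point to infinity.* Let $E=K\times K[x]/h$, with $h$ monic and separable of degree $n-1$. The cover
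$$y^2=(tx-1)h(x)$$
over $K(t)$ has branch algebra $E_{K(t)}$ and leading coefficient $t$. It stays smooth at $t=0$, where one branch point is at infinity. Taking the residue of (4) at $t=0$ gives $b(E)=0$.

By Lemma 1(c), $b=wc$ for some $c\in M(k)_2$. Taking $\theta=x$ in (4) proves (3). For uniqueness, $t=1$ determines $a$. A variable $t$ then determines $wc$, and hence $c$. ∎

**Proposition 3.** *An invariant $\alpha$ of $\widetilde{\mathcal H}_g$ that vanishes on all smooth covers with $P\cong\mathbb P^1$ is zero.*

*Proof.* By (F3), it suffices to show that $\alpha$ vanishes on smooth covers. For even $g$ there is nothing to prove. So let $g$ be odd, that is, $m$ even.

Consider the affine space of pairs $(q,F)$ of ternary forms of degrees $2$ and $m$. Let $U$ be the open set where $q=0$ and $F=0$ are curves meeting transversally. Over $U$, the cover $y^2=F$ of the conic $q=0$ is admissible. This includes the case of a pair of lines, each of which carries $m$ branch points.

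Every smooth cover over $K$ occurs at a $K$-point of $U$. To see this, embed $P$ anticanonically as a conic. Then $\mathcal L\cong\mathcal O_P(m/2)$ by degree, and every section of $\mathcal O_P(m)$ lifts to a ternary form.

The locus where $q$ is singular is an irreducible divisor that meets $U$. So at a codimension one point outside $U$, the conic is smooth. The restriction of $F$ to it has one double zero and otherwise simple zeros, because more degenerate binary forms have codimension at least two.

This double zero is a rational point of the conic, since it is unique and the characteristic is not 2. Hensel's lemma lifts it to the generic conic, which thus becomes $\mathbb P^1$. The value of $\alpha$ then vanishes, so its residue is zero.

By the constancy principle, $\alpha$ is constant on $U$. Evaluating at a cover of $\mathbb P^1$ shows that the constant is zero. ∎

**Proof of (A) and (B).** Define $\delta(\alpha)=c$ using (3). It lowers degree by $m+1=g+2$.

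If $\alpha$ is pulled back from an invariant $a_0$ of $BS_n$, then $(a,c)=(a_0,0)$. So $\alpha\mapsto a$ is a retraction of the first map in (1), and $\delta$ kills the image of that map. Conversely, if $c=0$, Proposition 3 shows that $\alpha$ is the pullback of $a$. This proves (A). Part (B) follows from (A) and Lemma 1(b). ∎

## 5. The image in even genus

Let $g$ be even, so that $m$ is odd.

**Lemma 4.** *Let $L=K(\sqrt d)$ be a quadratic field extension, and let $E$ be étale of degree $m$ over $L$. Viewing $E$ as a $K$-algebra, we have $w(E)=\{d\}\rho^g$.*

*Proof.* Monic polynomials $\chi$ of degree $m$ over $L$ form an affine space $\mathbb A^{2m}_K$. Consider $w(L[x]/\chi)$ on its separable locus. Over $L$, the space becomes $\mathbb A^m\times\mathbb A^m$, and the algebra becomes a product of two algebras of odd degree $m$. By Lemma 1(d), the class vanishes over $L$.

The discriminant divisor splits over $L$ into two conjugate divisors, one from each factor. Extending scalars to $L$ therefore does not change its residue field, so the residue is zero by (F1). The class is thus constant. By (2), its value is $w(L^m)=\{d\}^m$, which equals $\{d\}\rho^{m-1}$ because $\{d,d\}=\{d,-1\}$. ∎

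**Proof of (C).** Fix $c\in M(k)_2$.

*Step 1: an invariant of smooth covers.* For a smooth cover $y^2=f(x)$ over $K$, consider
$$\{f\}\,w(E)\,c\in M(K(P)).$$
Since $2c=0$, this class depends only on the cover. At a root of $f$, the algebra $E$ acquires a factor of degree one, so the residue vanishes by Lemma 1(d). By (F2), the class is a constant $\beta_c\in M(K)$.

For a smooth cover over a DVR $R$, the polynomial $f$ is a unit in $R[x]_{(\pi)}$. The displayed class is unramified there, and specializes to the corresponding class of the closed fibre. Since $M(\kappa)\to M(\kappa(x))$ is injective, $\beta_c$ is continuous. So it is an invariant of $\mathcal H_g$.

Let $p\in P(K)$ be a point outside the branch divisor, with fibre $K[\sqrt t]$. Specializing at $p$ gives
$$\beta_c=\{t\}\,w(E)\,c.$$
Taking $p=\infty$ and comparing with (3), we see that **$c$ lies in the image of $\delta$ if and only if $\beta_c$ extends to $\widetilde{\mathcal H}_g$.**

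Now take an admissible cover over a DVR $R$ with smooth generic fibre, and choose $p$ and $t$ as above. The branch algebra is étale over $R$, so
$$\partial\beta_c=v(t)\,w(E_\kappa)\,c. \tag{5}$$

*Step 2: if $\rho^gc=0$, then $\beta_c$ extends.* By (F3), it suffices to show that (5) always vanishes. By properness, $p$ specializes to a point $\bar p\in P(\kappa)$. There are three cases.

1. The cover is étale over $\bar p$. Then $v(t)$ is even.

2. The point $\bar p$ lies on $B$. Then $E_\kappa$ has a factor $\kappa$, so $w(E_\kappa)=0$.

3. The point $\bar p$ is a ramified node. It cuts the geometric closed fibre of $P$, which is a tree of lines, into two halves. On each line, the total number of branch points and ramified nodes is even. Sum these numbers over one half. Internal ramified nodes count twice and $\bar p$ counts once, so each half contains an odd number of branch points.

   If the Galois group of $\kappa$ preserves the halves, then $w(E_\kappa)=0$ by Lemma 1(d). Otherwise $E_\kappa$ has degree $m$ over a quadratic extension $\kappa(\sqrt d)$. Lemma 4 then gives $w(E_\kappa)c=\{d\}\rho^gc=0$.

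*Step 3: if $\beta_c$ extends, then $\rho^gc=0$.* We exhibit the last case. Let $\kappa=k(d)$ with $d$ a variable, and let $R=\kappa[s]_{(s)}$. Consider the conics
$$D:\ \xi^2-d\eta^2=s\zeta^2,\qquad P:\ X^2-dY^2=s^2Z^2,$$
and the map $D\to P$ given by
$$(X:Y:Z)=(\xi^2+d\eta^2:2\xi\eta:\zeta^2).$$
With $\xi_\pm=\xi\pm\sqrt d\,\eta$, we have $\xi_+\xi_-=s\zeta^2$ and $X\pm\sqrt d\,Y=\xi_\pm^2$. So the map has the admissible local form at the node $(0:0:1)$ of the closed fibre. Elsewhere it is a double cover branched along $Z=0$.

We add $2g$ branch points using $F=\prod_{i=1}^g(X-d^iZ)$. Decompose $\mathcal O_D=\mathcal O_P\oplus\mathcal N$ under the involution $\zeta\mapsto-\zeta$, and put
$$C=\operatorname{Spec}_P\big(\mathcal O_P\oplus\mathcal N(-g/2)\big),$$
with multiplication $\mathcal N(-g/2)^{\otimes2}\to\mathcal O_P(-g)\xrightarrow{F}\mathcal O_P$.

Near the node, $F$ is a unit and hence étale locally a square. So there $C\to P$ is étale locally isomorphic to $D\to P$. Elsewhere it is a double cover branched along $ZF=0$. On the closed fibre, this divisor consists of $m$ distinct reduced points with residue field $\kappa(\sqrt d)$. Thus $C\to P$ is admissible of genus $g$, and $w(E_\kappa)=\{d\}\rho^g$.

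Over $p=(s:0:1)$, the fibre of $D$ is given by $\zeta=1$, $\eta=0$, $\xi^2=s$. So for $C$ we may take $t=sF(s,0,1)$, which has valuation one. By (5),
$$\partial\beta_c=\{d\}\rho^gc\in M(k(d)).$$
If $\beta_c$ extends, this class is zero. Its residue at $d=0$ is $\rho^gc$, so $\rho^gc=0$. ∎

## 6. Remarks

**The error in [DP].** The proof of [DP, Proposition 4.5] asserts that the smooth locus of the universal conic is a smooth-Nisnevich cover. But the closed fibre $X^2=dY^2$ in Step 3 has no smooth rational point.

Over $\mathbb R$ the obstruction is easy to picture. If $\chi$ has no real roots, then $\beta_1$ takes the values $0$ and $\rho^{g+2}$ on $y^2=\chi(x)$ and $y^2=-\chi(x)$. One passes from the first type of curve to the second inside $\widetilde{\mathcal H}_g(\mathbb R)$ by shrinking the real oval to an isolated node.

**The Brauer group.** The correction affects no degree below $g+2$ in Galois cohomology. Take $M^j(K)=H^j(K,\mu_\ell^{\otimes(j-1)})$, with $\ell$ even and invertible in $k$. By (A) and Lemma 1(b), the invariants of degree two are
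$$\operatorname{Br}(k)_\ell\oplus H^1(k,\mathbb Z/2)\oplus\mathbb Z/2.$$
This is the input for the Brauer group formula [DP, Theorem 4.11], which is therefore unaffected.

**Root stacks.** We did not need the root stack formula [DP, Theorem 1.5], but it also follows directly from Section 2. Let $V$ be a smooth divisor in a smooth stack. The formula says that an invariant $\alpha$ of the complement extends to the $r$-th root stack if and only if $r\partial_V\alpha=0$ on a smooth-Nisnevich atlas.

To prove it, work on a chart $S$ where $V=\{f=0\}$. The root stack is $[S'/\mathbb G_m]$, where
$$S'=\{f=\lambda u^r\}\subset S\times\mathbb G_m\times\mathbb A^1.$$
The scheme $S'$ is smooth and is a smooth-Nisnevich atlas. Its divisor $u=0$ is $V\times\mathbb G_m$, with ramification index $r$ over $V$. By (F1), the residue of $\alpha$ there is the pullback of $r\partial_V\alpha$. Now apply (F2) and (F3).

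The smoothness hypothesis on $V$ cannot be dropped. For $V=\{xy=0\}\subset\mathbb A^2$ and $r=2$, the line $x=y$ lifts to the root stack, and the mod 2 class $\{x\}$ ramifies on it.
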